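# On the valuation of arithmetic-average Asian options: a direct proof of the integral representation

Claude

*Autonomous unpublished manuscript*

> This paper gives a short proof of Schröder's Hermite function formula for the Black–Scholes price of an Asian option, for all values of the drift. The formula is written as one contour integral of two solutions of the heat equation, and Itô's formula identifies this integral with the price. No Laplace transform and no Bessel process is used. The trigonometric term printed in [S00] contains an error, and the formula is proved in its corrected form.

**Introduction:** The main theorem of [S00] expresses the price of an arithmetic-average Asian option as a sum of five integrals of Hermite functions. Our purpose is to prove it from first principles.

The proof in [S00], and its later version in [S02], has three stages. The Laplace transform of the price in time is taken from Geman and Yor [GY], who compute it using Lamperti's time change and the Hartman–Watson law. This transform is inverted through a Hankel integral for the Bessel function. The result is then continued analytically in the drift.

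Shorter routes to the transform exist. One is the resolvent computation of [DGY], and another is Yor's beta–gamma identity [MY, Theorem 4.12]. Both leave the inversion to be done. One can also start from Yor's joint density [Y], but its standard proofs contain an inversion of the same kind [MY, §4.1]. For the density of the average there are related formulas in [Du] and [H], and a Fokker–Planck approach in [Ly].

The proof below dispenses with the first two stages. The Hermite factor of the formula is a moment of the heat kernel of the plane, taken at a complex polar angle. The other factor solves the heat equation on the line. Two integrations by parts therefore show that their contour integral solves the pricing equation. Its boundary values are read off on one contour, and its initial values are controlled on a second. Optional stopping then identifies it with the price. The third stage remains, but takes only a few lines.

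Several ingredients are borrowed. Stopping when the accumulated average reaches the strike is the idea of [GY]. The contour $L_0$ below, and continuation in the drift through the Cameron–Martin formula, come from [S00]. Integrating the planar heat kernel over complex angles is the method of Sommerfeld and Carslaw [C]. Pricing equations for Asian options are standard; see [RS]. What I have not found elsewhere is the direct verification in paragraphs three and four.

One cosine in the theorem of [S00] has the wrong frequency, and the statement is false as printed. We prove the corrected statement, which agrees with Schröder's later version [S02, §6]. The discrepancy is computed in paragraph seven.

**0. Analytic preliminaries:** We need two standard facts about Hermite functions and a pair of contours.

**Hermite functions:** The function $H_\mu(z)$ is entire in $\mu$ and $z$. By [L, §§10.2–10.5],

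$$
H_\mu(z)=\frac1{\Gamma(-\mu)}\int_0^\infty e^{-u^2-2zu}u^{-\mu-1}\,du\quad(\operatorname{Re}\mu<0),\qquad
H_{\mu+1}=2zH_\mu-2\mu H_{\mu-1}. \tag{0.1}
$$

It follows that *on any half-plane $\operatorname{Re}z\ge -z_0$, the function $H_\mu(z)$ grows at most polynomially in $|z|$, locally uniformly in $\mu$.* Indeed, the integral is bounded there when $\operatorname{Re}\mu<0$. The recurrence carries the assertion from $\operatorname{Re}\mu<n$ to $\operatorname{Re}\mu<n+1$.

**Two contours:** Consider the polygonal paths

$$
\begin{aligned}
L_0&:\quad +\infty-i\pi\ \to\ -i\pi\ \to\ i\pi\ \to\ +\infty+i\pi,\\
L_1&:\quad +\infty-i\pi\ \to\ \pi-i\pi\ \to\ 0\ \to\ \pi+i\pi\ \to\ +\infty+i\pi .
\end{aligned}
$$

They differ by the boundaries of two triangles, so an entire function that is integrable along one has the same integral along the other. The advantage of $L_1$ is that

$$
\operatorname{Re}(w^2)\ge0\quad\text{and}\quad \operatorname{Re}\cosh w\le1\qquad(w\in L_1). \tag{0.2}
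$$

The first inequality is clear. On the horizontal rays, $\cosh w$ is negative. At $w=s\pm is$ with $0\le s\le\pi$, its real part is $\cosh s\cos s$. This function starts at $1$ with slope $0$, and its second derivative is $-2\sinh s\sin s\le0$.

## Part I  Statement of results

**1. The valuation problem:** In the normalization of [GY, §3.2], the Black–Scholes price of the Asian option is an explicit multiple of

$$
C^{(\nu)}(h,q)=\mathbf E\Big[\Big(\int_0^h e^{2(B_s+\nu s)}\,ds-q\Big)^+\Big].
$$

Here $B$ is a standard Brownian motion, $\nu$ is the normalized drift, $h>0$ is the normalized time to maturity, and $q$ is the normalized strike. For $q\le0$ only a first moment has to be computed. We fix $h,q>0$ throughout and put

$$
A_t=\int_0^te^{2B_s}\,ds,\qquad M=\max_{s\le h}|B_s| .
$$

By the reflection principle, $M$ has all exponential moments. The Cameron–Martin formula gives

$$
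C^{(\nu)}(h,q)=e^{-\nu^2h/2}\,\Pi(\nu),\qquad \Pi(\nu)=\mathbf E\big[e^{\nu B_h}(A_h-q)^+\big]. \tag{1.1}
$$

Since $A_h\le he^{2M}$, the function $\Pi$ is entire. As in [S00, §12], formula (1.1) defines the price for complex $\nu$.

**2. Statement of results:** The valuation formula is the following.

**Theorem:** *For $h,q>0$ and every complex $\nu$,*

$$
C^{(\nu)}(h,q)=C_{\rm trig}+\kappa\,e^{-\nu^2h/2}\Big(C_{{\rm hyp},\nu+2}+C_{{\rm hyp},-(\nu+2)}-C_{{\rm hyp},\nu}-C_{{\rm hyp},-\nu}\Big).
$$

*At the poles $\nu=-1,-4,-5,\dots$ of $\kappa$, the right side has removable singularities and is read as its limit.*

The constant and the trigonometric term are

$$
\kappa=\frac{\Gamma(\nu+4)\,(2q)^{(\nu+2)/2}\,e^{-1/(2q)}}{2\pi(\nu+1)},
$$

$$
C_{\rm trig}=2\kappa\int_0^\pi H_{-(\nu+4)}\Big(-\frac{\cos\theta}{\sqrt{2q}}\Big)\Big(e^{2h(\nu+1)}\cos\big((\nu+2)\theta\big)-\cos(\nu\theta)\Big)\,d\theta .
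$$

The hyperbolic terms are

$$
C_{{\rm hyp},b}=\frac2{\sqrt\pi}\,e^{\frac{\pi^2}{2h}+\frac{b^2h}2}\int_0^\infty H_{-(\nu+4)}\Big(\frac{\cosh y}{\sqrt{2q}}\Big)\,e^{by}\,E_b(h)(y)\,dy,
$$

$$
E_b(h)(y)=\int_{(y+bh)/\sqrt{2h}}^\infty e^{-u^2}\sin\Big(\pi\big(b-u\sqrt{2/h}\,\big)\Big)\,du .
$$

For complex $b$, the last integral runs along a horizontal ray.

**The formula as one integral:** The five terms are pieces of a single contour integral. For $t>0$ and complex $w$, put

$$
\gamma_t(w)=\frac{e^{-w^2/(2t)}}{\sqrt{2\pi t}},\qquad
\varphi(v)=\frac{\cosh((\nu+2)v)-\cosh(\nu v)}{\nu+1},\qquad
g(t,w)=\int_0^\infty\varphi(v)\,\gamma_t(w+v)\,dv .
$$

The function $\varphi$ is entire in $\nu$, and it has exponential growth in $v$, locally uniformly in $\nu$.

**Proposition:** *For every complex $\nu$,*

$$
\frac{\Pi(\nu)}{\Gamma(\nu+4)}=\frac{(2q)^{(\nu+2)/2}\,e^{-1/(2q)}}{\pi i}\int_{L_0}H_{-(\nu+4)}\Big(-\frac{\cosh w}{\sqrt{2q}}\Big)\,g(h,w)\,dw .
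$$

Paragraphs three to five prove the Proposition, and paragraph six deduces the Theorem.

## Part II  Proof of the valuation formula

**3. A solution of the pricing equation:** The function $g$ is entire in $w$ and satisfies $g_t=\frac12g_{ww}$. From $\gamma_t(w+v)=e^{-w^2/(2t)}e^{-wv/t}\gamma_t(v)$ we get

$$
|g(t,w)|\le e^{-\operatorname{Re}(w^2)/(2t)}\int_0^\infty|\varphi(v)|\,\gamma_t(v)\,dv\qquad(\operatorname{Re}w\ge0). \tag{3.1}
$$

Since $\varphi$ is even, $g(t,w)+g(t,-w)$ is a Gaussian integral over the whole line. Thus

$$
g(t,w)+g(t,-w)=\frac{e^{(\nu+2)^2t/2}\cosh((\nu+2)w)-e^{\nu^2t/2}\cosh(\nu w)}{\nu+1}. \tag{3.2}
$$

In particular,

$$
m(t):=g(t,0)=\int_0^te^{(\nu+2)^2s/2+\nu^2(t-s)/2}\,ds=\mathbf E\big[e^{\nu B_t}A_t\big],\qquad m(0):=0. \tag{3.3}
$$

For the rest of this paragraph and the next, let $\nu>-1$ be real and put $p=\nu+2$. The letter $c$ denotes constants depending only on $\nu,h,q$. Now $\varphi\ge0$, so the integral in (3.1) equals $m(t)$. Also $0\le m(t)\le ct$ for $t\le h$.

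For $t,a>0$ and real $x$, define

$$
F(x,a,w)=\frac1a\int_0^\infty\rho^{p+1}e^{-D/(2a)}\,d\rho,\qquad D=e^{2x}+\rho^2-2\rho e^x\cosh w,
$$

$$
V(t,x,a)=\frac1{2\pi i}\int_{L_0}F(x,a,w)\,g(t,w)\,dw .
$$

The integrand is entire in $w$, so $L_0$ may be replaced by $L_1$.

**Lemma:** *The function $V$ is smooth and has the following properties.*

*(a) It satisfies $V_t=\frac12V_{xx}-e^{2x}V_a$.*

*(b) For $0<\delta\le t\le h$ one has $|V(t,x,a)|\le c_\delta\,(e^x+\sqrt a)^p$. Moreover, $V(t,x,a)\to e^{px_0}m(t_0)$ as $(t,x,a)\to(t_0,x_0,0)$ in this range.*

*(c) For $0<t\le h$ one has $|V(t,x,a)|\le c\,t\,a^{-1/2}(e^x+\sqrt a)^{p+1}$.*

**Proof of (a):** Direct differentiation gives

$$
D_x^2-D_w^2=4e^{2x}D,\qquad D_{xx}-D_{ww}=4e^{2x}.
$$

Consequently $f=a^{-1}e^{-D/(2a)}$ satisfies

$$
f_{xx}-f_{ww}=e^{2x}\Big(\frac D{a^2}-\frac2a\Big)f=2e^{2x}f_a ,
$$

and $F$ satisfies the same equation. For $w=i\theta$ this is just the heat equation of the plane in logarithmic polar coordinates.

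Along $L_1$, each derivative of $F$ grows at most exponentially in $\operatorname{Re}w$, because $\operatorname{Re}\cosh w\le1$. Each derivative of $g$ has Gaussian decay, by the argument for (3.1). Both bounds are locally uniform in $(t,x,a)$. We may therefore differentiate under the integral and integrate by parts without boundary terms:

$$
V_t=\frac1{2\pi i}\int_{L_1}\tfrac12F\,g_{ww}\,dw=\frac1{2\pi i}\int_{L_1}\tfrac12F_{ww}\,g\,dw=\tfrac12V_{xx}-e^{2x}V_a .
$$

**Proof of (b):** Use $L_0$. Let $\xi,\eta$ be independent standard normal variables, and put $Z=e^x+\sqrt a\,(\xi+i\eta)$.

On the vertical segment $w=i\theta$ we have $D=|\rho e^{i\theta}-e^x|^2$. So $(2\pi a)^{-1}e^{-D/(2a)}\rho\,d\rho\,d\theta$ is the law of $Z$ in polar coordinates.

On the horizontal rays we have $D\ge\rho^2$, whence $0\le F\le c\,a^{p/2}$. By (3.1), $g$ is integrable along these rays, uniformly for $\delta\le t\le h$. Hence

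$$
V(t,x,a)=\mathbf E\big[|Z|^p\,g(t,i\arg Z)\big]+O(a^{p/2}),
$$

uniformly in $x$ and in $\delta\le t\le h$. The function $g(t,i\theta)$ is continuous, and so bounded, on $[\delta,h]\times[-\pi,\pi]$. This gives the estimate. Since $Z\to e^{x_0}$, dominated convergence gives the limit.

**Proof of (c):** Use $L_1$. By (0.2) we have $\operatorname{Re}D\ge(\rho-e^x)^2$, so

$$
|F(x,a,w)|\le\sqrt{2\pi/a}\;\mathbf E\,|e^x+\sqrt a\,\xi|^{p+1}\le c\,a^{-1/2}(e^x+\sqrt a)^{p+1}.
$$

By (3.1) and (0.2), $|g(t,w)|\le c\,t\,e^{-\operatorname{Re}(w^2)/(2h)}$. The last exponential is integrable along $L_1$, and (c) follows. ∎

**4. Identification with the price:** This paragraph contains the probabilistic part of the proof.

**Lemma:** *If $\nu>-1$, then $\Pi(\nu)=V(h,0,q)$.*

**Proof:** Let $\tau$ be the time at which the continuous, strictly increasing process $A$ reaches $q$. The payoff $(A_h-q)^+$ vanishes on $\{\tau>h\}$. On $\{\tau\le h\}$ it equals

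$$
e^{2B_\tau}\int_0^{h-\tau}e^{2(B_{\tau+u}-B_\tau)}\,du .
$$

The strong Markov property and (3.3) thus give

$$
\Pi(\nu)=\mathbf E[\,Y;\ \tau\le h\,],\qquad Y=e^{pB_\tau}m(h-\tau). \tag{4.1}
$$

For $s<\tau\wedge h$ put $N_s=V(h-s,B_s,q-A_s)$. By Itô's formula and §3 Lemma (a), this is a local martingale.

Fix $s<h$. By §3 Lemma (b), before time $s\wedge\tau$ the process $|N|$ is bounded by a constant times $e^{pM}$. Moreover, if $\tau\le s$, then $N$ tends to $Y$ at time $\tau$. Stop $N$ at time $s$, or earlier if $A$ reaches $q-1/n$ or $|B|$ reaches $n$. Letting $n\to\infty$, dominated convergence yields

$$
V(h,0,q)=\mathbf E[\,Y;\ \tau\le s\,]+\mathbf E[\,N_s;\ \tau>s\,]. \tag{4.2}
$$

Let $\Delta=V(h,0,q)-\Pi(\nu)$. Subtracting (4.1) from (4.2) gives

$$
\Delta=\mathbf E[\,N_s;\ \tau>s\,]-\mathbf E[\,Y;\ s<\tau\le h\,].
$$

Estimate the first term by §3 Lemma (c). For the second, use $Y\le c(h-s)e^{pM}$ and $1\le\sqrt q\,(q-A_s)^{-1/2}$. We obtain

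$$
\frac{|\Delta|}{h-s}\le c\,\mathbf E\big[e^{(p+1)M}(q-A_s)^{-1/2};\ \tau>s\big]\qquad(0<s<h).
$$

Now integrate over $s$. Since $ds=e^{-2B_s}\,dA_s\le e^{2M}\,dA_s$,

$$
|\Delta|\int_0^h\frac{ds}{h-s}\ \le\ c\,\mathbf E\big[e^{(p+3)M}\big]\int_0^q\frac{da}{\sqrt{q-a}}\ <\ \infty .
$$

The integral on the left diverges, so $\Delta=0$. ∎

**5. Proof of the Proposition:** For $\nu>-1$, the substitution $\rho=\sqrt{2q}\,u$ and (0.1) give

$$
F(0,q,w)=2\,\Gamma(\nu+4)\,(2q)^{(\nu+2)/2}e^{-1/(2q)}\,H_{-(\nu+4)}\Big(-\frac{\cosh w}{\sqrt{2q}}\Big). \tag{5.1}
$$

So §4 Lemma is the Proposition for these $\nu$.

The left side of the Proposition is entire in $\nu$, and so is the integrand on the right. On $L_0$ the argument of the Hermite function is real and at least $-1/\sqrt{2q}$. By paragraph zero, the Hermite factor therefore grows at most exponentially in $\operatorname{Re}w$. By (3.1), the factor $g(h,w)$ is $O(e^{-(\operatorname{Re}w)^2/(2h)})$. Both bounds are locally uniform in $\nu$, so the right side is entire too. The identity theorem completes the proof. ∎

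**6. Proof of the Theorem:** Suppose first that $\nu$ is not a pole of $\kappa$. Split $L_0$ into its vertical segment and its two rays. By (1.1) and the Proposition, $C^{(\nu)}(h,q)$ is $2\kappa(\nu+1)e^{-\nu^2h/2}$ times

$$
\begin{aligned}
&\int_0^\pi H_{-(\nu+4)}\Big(-\frac{\cos\theta}{\sqrt{2q}}\Big)\big(g(h,i\theta)+g(h,-i\theta)\big)\,d\theta\\
&\qquad+\int_0^\infty H_{-(\nu+4)}\Big(\frac{\cosh y}{\sqrt{2q}}\Big)\,\frac{g(h,y+i\pi)-g(h,y-i\pi)}i\,dy .
\end{aligned}
$$

By (3.2), the first integral contributes $C_{\rm trig}$.

For the second, write

$$
2(\nu+1)\,g(h,\cdot)=G_{\nu+2}+G_{-(\nu+2)}-G_\nu-G_{-\nu},\qquad G_b(w)=\int_0^\infty e^{-bv}\gamma_h(w+v)\,dv .
$$

Each $G_b$ has Gaussian decay along the rays, as in (3.1), so the four terms can be integrated separately. Since $\gamma_h(s\pm i\pi)=e^{\pi^2/(2h)}e^{\mp i\pi s/h}\gamma_h(s)$,

$$
\begin{aligned}
\frac{G_b(y+i\pi)-G_b(y-i\pi)}i&=-2e^{\frac{\pi^2}{2h}}e^{by}\int_y^\infty e^{-bs}\gamma_h(s)\sin\frac{\pi s}h\,ds\\
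&=\frac2{\sqrt\pi}\,e^{\frac{\pi^2}{2h}+\frac{b^2h}2}\,e^{by}\,E_b(h)(y).
\end{aligned}
$$

The last step is the substitution $u=(s+bh)/\sqrt{2h}$. The second integral therefore contributes the four hyperbolic terms, with the stated signs and the factor $\kappa e^{-\nu^2h/2}$.

The five-term sum thus agrees with the entire function $C^{(\nu)}(h,q)$ away from the poles of $\kappa$. Its singularities at these poles are hence removable. ∎

## Part III

**7. Remarks about the trigonometric term:** In [S00] the theorem is supplemented by a second expression for $C_{\rm trig}$ when $\nu>-1$. We derive its corrected form, which also measures the error in the printed statement. Nothing in Part II depends on this paragraph.

**Lemma:** *If $\nu>-1$, then*

$$
C_{\rm trig}=\frac{e^{2h(\nu+1)}-1}{2(\nu+1)}-q+2\kappa\sin(\nu\pi)\int_0^\infty H_{-(\nu+4)}\Big(\frac{\cosh y}{\sqrt{2q}}\Big)\Big(e^{2h(\nu+1)-(\nu+2)y}-e^{-\nu y}\Big)\,dy .
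$$

**Proof:** Schläfli's formula [W, §6.22] states that, for $r>0$ and $b>-1$,

$$
\frac1\pi\int_0^\pi e^{r\cos\theta}\cos(b\theta)\,d\theta-\frac{\sin(b\pi)}\pi\int_0^\infty e^{-r\cosh y-by}\,dy=\sum_{n\ge0}\frac{(r/2)^{b+2n}}{n!\,\Gamma(b+n+1)} .
$$

Put $r=\rho/q$, multiply by $q^{-1}\rho^{\nu+3}e^{-(1+\rho^2)/(2q)}$, and integrate over $\rho>0$. Fubini's theorem applies, since $F(0,q,y+i\pi)=O(e^{-(\nu+4)y})$ and the series has positive terms. By (5.1), the left side becomes $4(\nu+1)\kappa\,T_b$, where

$$
T_b=\int_0^\pi H_{-(\nu+4)}\Big(-\frac{\cos\theta}{\sqrt{2q}}\Big)\cos(b\theta)\,d\theta-\sin(b\pi)\int_0^\infty H_{-(\nu+4)}\Big(\frac{\cosh y}{\sqrt{2q}}\Big)e^{-by}\,dy .
$$

The right side becomes

$$
e^{-1/(2q)}\sum_{n\ge0}(2q)^{(\nu+2-b)/2-n}\,\frac{\Gamma\big(\frac{\nu+b}2+n+2\big)}{n!\,\Gamma(b+n+1)} .
$$

For $b=\nu+2$ and $b=\nu$ this reduces to exponential series, and we find

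$$
4(\nu+1)\kappa\,T_{\nu+2}=1,\qquad 4(\nu+1)\kappa\,T_\nu=1+2(\nu+1)q. \tag{7.1}
$$

Inserting these identities in the definition of $C_{\rm trig}$ proves the Lemma. ∎

**Remark:** The trigonometric term printed in [S00, §4] has $\cos(\nu\theta)$ in place of our $\cos((\nu+2)\theta)$. The slip occurs in [S00, §10 Lemma], where $\cos(\nu\theta)$ is written for $\cos(b\theta)$. The hyperbolic terms are unaffected.

At $\nu=0$, (7.1) shows that the printed trigonometric term equals $\frac12(e^{2h}-1)(1+2q)$. The correct value is $\frac12(e^{2h}-1)-q$. The printed five-term sum then exceeds the price by $qe^{2h}$, so the correction is necessary.
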